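\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\hypergeom#1#2#3#4#5{{}_#1 F_{#2}\left({#3\atop#4}; \ #5\right)}

\title[Alpert multiwavelets for arbitrary knots]{Hypergeometric Alpert multiwavelets for arbitrary knots and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 41A15, 33C65, 33C45, 22E45}
\keywords{Multiwavelets, Appell functions, Racah polynomials, Discrete series}

\begin{document}

\begin{abstract}
We give a closed formula for orthonormal Alpert multiwavelets of every degree on an interval split at an arbitrary point. Each polynomial piece is a single Appell $F_3$ polynomial. This yields explicit wavelet bases for every integer dilation factor, for every nested sequence of partitions of an interval, and for bisections of simplices in any dimension. The wavelets are the images of the Legendre polynomials under an explicit isometry, which at the midpoint also produces the hypergeometric basis of Geronimo and Iliev.

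We show that the wavelet matrices are products of the refinement matrices with matrices of Wigner $6j$-symbols and Racah polynomials, and that their entries are matrix coefficients of the discrete series of $SL_2(\R)$. This gives the Lie-theoretic interpretation that Geronimo and Iliev asked for.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Orthonormal bases of discontinuous piecewise polynomials are a standard tool for compressing integral operators and for adaptive approximation. They go back to Alpert \cite{alb}, whose scaling functions are the Legendre polynomials of degree at most $n$ on a dyadic interval. The same scheme works for more general partitions and measures \cite{cdhm,gmq,mx,rsw}. The wavelets are then obtained by an orthogonalization, which has to be repeated for each degree and for each way of splitting a cell.

Closed formulas are known for an interval cut at its midpoint. Geronimo and Marcell\'an \cite{gm} evaluated the refinement matrices. Geronimo and Iliev \cite{gi} found an orthonormal wavelet basis with hypergeometric pieces and showed that its matrix coefficients are balanced ${}_4F_3$ series. They left open how the resulting orthogonality relations are connected with $6j$-symbols and Racah polynomials, and they posed the problem of interpreting these relations through Lie theory. Geronimo, Iliev and Van Assche \cite{giv} later treated Alpert's original wavelets, giving two of them explicitly and the others as determinants. Hypergeometric formulas for continuous scaling functions were obtained in \cite{fgi}. These wavelet constructions separate even functions from odd ones, which is possible only at the midpoint. We know of no formula for any other knot. In particular, we know of none for a dilation factor that is not a power of $2$.

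Here we remove the restriction on the knot. We construct an explicit isometry from the polynomials onto the wavelet space, so that every orthonormal basis of polynomials gives an orthonormal basis of wavelets. The Legendre polynomials give a basis of piecewise Appell polynomials, graded by smoothness at the knot. Another classical family gives back the basis of \cite{gi}. The isometry acts on matrices through $6j$-symbols, and it is the action of a M\"obius transformation in a unitary representation. These two facts answer the questions above. For Alpert's original wavelets we obtain a three-term recurrence, but not a closed formula.

Section~\ref{se2} fixes the notation. Section~\ref{se3} contains the main results, Theorems~\ref{main} and~\ref{mirror}, and their proofs. In Section~\ref{se4} we build wavelet bases on the line and factor their matrices, and in Section~\ref{se5} we pass to simplices. Section~\ref{se6} gives the Lie-theoretic interpretation. Fourier transforms are computed in Section~\ref{se7}, and recurrences are derived in Section~\ref{se8}.

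\section{Preliminaries}\label{se2}

Fix $n\ge0$ and let $\cP_n$ be the space of polynomials of degree at most $n$. For $-1<\xi<1$, let $V(\xi)\subset L^2(-1,1)$ consist of the functions that agree with an element of $\cP_n$ on each side of $\xi$. Values at the knots play no role. The {\it wavelet space} is
$$
W(\xi)=V(\xi)\ominus\cP_n,\qquad \dim W(\xi)=n+1 .
$$
The functions $h^n_0,\dots,h^n_n$ of \cite{gi} are the orthogonal basis of $W(0)$ determined by
\begin{equation}\label{GI}
\int_{-1}^1h^n_j(t)^2dt=2,\qquad \int_0^1t^sh^n_j(t)dt=0\quad(s<j),\qquad \int_0^1t^jh^n_j(t)dt>0 .
\end{equation}

We use the notation of \cite{nist} for the shifted factorial $(a)_k$, the series ${}_pF_q$ and the Jacobi polynomials $P^{(a,b)}_k$. The orthonormal Legendre polynomials on $[-1,1]$ are
\begin{equation}\label{leg}
\hat p_j(t)=\sqrt{j+\tfrac12}\ \hypergeom21{-j,\ j+1}{1}{\frac{1-t}{2}}=(-1)^j\hat p_j(-t),
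\end{equation}
and Appell's third function is
$$
F_3(a,a';b,b';c;x,y)=\sum_{k,m\ge0}\frac{(a)_k(b)_k(a')_m(b')_m}{(c)_{k+m}\,k!\,m!}\,x^ky^m .
$$

Write $\langle f,g\rangle=\int_0^1f(x)g(x)dx$. The Mellin transform of $f(x)=\sum_kf_kx^k$ is
$$
\tilde f(s)=\langle f,x^s\rangle=\sum_k\frac{f_k}{s+k+1},
$$
regarded as a rational function of $s$. Thus $f_k$ is the residue of $\tilde f$ at $-k-1$. Given a list $\lambda_0,\dots,\lambda_m$ of distinct nonnegative integers, the M\"untz--Legendre polynomials $L_0,\dots,L_m$ are defined by
\begin{equation}\label{muntz}
\tilde L_r(s)=\frac{\sqrt{2\lambda_r+1}}{s+\lambda_r+1}\prod_{i<r}\frac{s-\lambda_i}{s+\lambda_i+1}.
\end{equation}
They are orthonormal in $L^2(0,1)$, see \cite{bez}. Indeed, $L_r$ is a combination of $x^{\lambda_0},\dots,x^{\lambda_r}$, it is orthogonal to all of these powers but the last, and its coefficient of $x^{\lambda_r}$ is $1/\tilde L_r(\lambda_r)$. Note also that $L_r(1)=\sqrt{2\lambda_r+1}$.

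We need four kinds of lists, and we label each polynomial by its exponent $\lambda_r=j$. The lists $0,1,\dots,n$ and $n,n-1,\dots,0$ give, respectively,
$$
e_j(x)=\sqrt2\,\hat p_j(2x-1),\qquad e^*_j(x)=\sqrt{2j+1}\,x^jP^{(0,2j+1)}_{n-j}(2x-1).
$$
The $e_j^*$ are the alternative Legendre polynomials of \cite{ch}. The integers in $[0,n]$ of one parity, listed in increasing and in decreasing order, give $\sqrt2\,\hat p_j(x)$ and
$$
q_j(x)=\sqrt{2j+1}\,x^jP^{(0,j+1/2)}_{\lfloor (n-j)/2\rfloor}(2x^2-1).
$$
By parity, $q_0,\dots,q_n$ are orthogonal on $[-1,1]$, and each has squared norm $2$ there.

\section{Construction of the wavelets}\label{se3}

We look for functions $\psi^n_j(t;\xi)$, $0\le j\le n$, with the following properties:
\begin{enumerate}[(i)]
\item $\psi^n_j(\cdot\,;\xi)\in V(\xi)$;
\item $\int_{-1}^1t^s\psi^n_j(t;\xi)dt=0$ for $0\le s\le n$;
\item $\int_{-1}^1\psi^n_i(t;\xi)\psi^n_j(t;\xi)dt=\delta_{i,j}$;
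\item $\psi^n_j(t;\xi)=(-1)^{j+1}\psi^n_j(-t;-\xi)$ for $t\ne\xi$;
\item the derivatives of $\psi^n_j(\cdot\,;\xi)$ of order less than $j$ are continuous at $\xi$.
\end{enumerate}

\begin{theorem}\label{main}
Let $-1<\xi<1$. For $\xi\le t\le1$ put
\begin{equation}\label{F3}
\begin{split}
\psi^n_j(t;\xi)=(-1)^{n+j}(n+1)&\sqrt{\frac{(2j+1)(1+\xi)}{2(1-\xi)}}\\
&\times F_3\left(-n,-j;\,n+2,j+1;\,2;\,\frac{t-\xi}{1-\xi},\frac{1+\xi}{2}\right),
\end{split}
\end{equation}
and for $-1\le t<\xi$ define $\psi^n_j(t;\xi)$ by {\rm(iv)}. These functions satisfy {\rm(i)--(v)}. For each $\xi$, they are determined up to sign by {\rm(i)--(iii)} and {\rm(v)}.
\end{theorem}

This is a special case of a more general construction. Set
\begin{equation}\label{kernel}
K(x)=\sum_{k=0}^n\kappa_kx^k,\qquad \kappa_k=(-1)^{n-k}\frac{(n+k+1)!}{(k!)^2(n-k)!},
\end{equation}
and for $f\in V(\xi)$ define
\begin{equation}\label{Mint}
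\cM f(t)=\frac1{\sqrt{1-\xi^2}}\times
\begin{cases}
\displaystyle\phantom{-}\int_{-1}^{\xi}K\left(\frac{(t-\xi)(\xi-u)}{1-\xi^2}\right)f(u)du,& t>\xi,\\[12pt]
\displaystyle-\int_{\xi}^{1}K\left(\frac{(t-\xi)(\xi-u)}{1-\xi^2}\right)f(u)du,& t<\xi.
\end{cases}
\end{equation}

\begin{theorem}\label{mirror}
The operator $\cM$ is an isometry of $V(\xi)$ that maps $\cP_n$ onto $W(\xi)$. Moreover,
\begin{enumerate}[\rm(a)]
\item $\psi^n_j(\cdot\,;\xi)=\cM\hat p_j$ for every $\xi$;
\item if $\xi=0$, then $h^n_j=(-1)^j\sigma_j\,\cM q_j$, where $\sigma_j=(-1)^{\lceil (n-j)/2\rceil}$.
\end{enumerate}
\end{theorem}

\begin{rem}
The expression $N_j(k)=(k+2)_j\,{}_2F_1(-j,j+1;k+2;y)$ is a monic polynomial of degree $j$ in $k$. Summing over $m$ first, we get
$$
F_3(-n,-j;n+2,j+1;2;x,y)=\frac1{(j+1)!}\sum_{k=0}^n\frac{(-n)_k(n+2)_k}{k!\,(j+2)_k}N_j(k)\,x^k .
$$
So, as in \cite{gi}, each piece is a ${}_{j+2}F_{j+1}$ polynomial or a limit of such polynomials. For $\xi=0$ we have $y=\frac12$, and Bailey's sum \cite[\S15.4(iii)]{nist} gives $N_j(k)=2^j\left(\frac{k+2-j}2\right)_j$.
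\end{rem}

The proofs rest on the operator
\begin{equation}\label{T}
Tf(x)=\int_0^1K(xy)f(y)dy=\sum_{k=0}^n\kappa_k\tilde f(k)x^k,\qquad f\in\cP_n .
\end{equation}
Under the Mellin transform, $T$ is a real form of the standard conjugation on the model space of a finite Blaschke product \cite{gp}. The use of partial fractions to evaluate moments is taken from \cite{gi,giv}.

\begin{lemma}\label{lemT}
Let $B(s)=\prod_{i=0}^n\frac{s-i}{s+i+1}$. For $f=\sum f_kx^k$ and $g=\sum g_kx^k$ in $\cP_n$,
\begin{equation}\label{Tprop}
\widetilde{Tf}(s)=-B(s)\tilde f(-s-1),\qquad \langle Tf,g\rangle=\sum_{k=0}^n\frac{f_kg_k}{\kappa_k}.
\end{equation}
The operator $T$ is a symmetric isometry of $\cP_n\subset L^2(0,1)$, $T^2=I$, and $Te_j=e^*_j$.
\end{lemma}

\begin{proof}
For $0\le k\le n$, the residue of $B$ at $-k-1$ is $-\kappa_k$, and $B'(k)=1/\kappa_k$. The function
$$
-B(s)\tilde f(-s-1)=B(s)\sum_{k=0}^n\frac{f_k}{s-k}
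$$
vanishes at infinity and is regular at $0,\dots,n$. Its residue at $-k-1$ is $\kappa_k\tilde f(k)$, so it equals $\widetilde{Tf}(s)$. Setting $s=k$ gives $\langle Tf,x^k\rangle=f_k/\kappa_k$, which is the second formula in \eqref{Tprop} and shows that $T$ is symmetric. By \eqref{T}, the coefficient of $x^k$ in $T^2f$ is $\kappa_k\langle Tf,x^k\rangle=f_k$. Hence $T^2=I$ and $T$ is an isometry. Finally, \eqref{muntz} gives
\begin{equation}\label{estar}
-B(s)\tilde e_j(-s-1)=\frac{\sqrt{2j+1}}{s+j+1}\prod_{i=j+1}^n\frac{s-i}{s+i+1}=\widetilde{e^*_j}(s).\qedhere
\end{equation}
\end{proof}

For $f\in V(\xi)$, rescale the two pieces to $(0,1)$, in both cases measuring distance from the knot:
$$
f_\pm(x)=\sqrt{1\mp\xi}\ f\bigl(\xi\pm(1\mp\xi)x\bigr),\qquad 0<x<1 .
$$
Then $\int_{-1}^1fg\,dt=\langle f_+,g_+\rangle+\langle f_-,g_-\rangle$, and a change of variable turns \eqref{Mint} into
\begin{equation}\label{Mpm}
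(\cM f)_+=Tf_-,\qquad(\cM f)_-=-Tf_+ .
\end{equation}

\begin{lemma}\label{lemM}
The operator $\cM$ is an isometry of $V(\xi)$, and $\cM\cP_n=W(\xi)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Mpm} and Lemma~\ref{lemT}. Let $f=\sum a_k(t-\xi)^k$ and $g=\sum b_k(t-\xi)^k$ belong to $\cP_n$. By \eqref{Tprop},
$$
\langle Tf_-,g_+\rangle=\sqrt{1-\xi^2}\,\sum_{k=0}^n\frac{(\xi^2-1)^k}{\kappa_k}\,a_kb_k=\langle Tf_+,g_-\rangle .
$$
Therefore $\int_{-1}^1(\cM f)g\,dt=0$. So $\cM\cP_n\subset W(\xi)$, and the two spaces have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mirror}]
By Lemma~\ref{lemM}, the systems that satisfy (i)--(iii) are exactly the images under $\cM$ of the orthonormal bases of $\cP_n$. By \eqref{Mint}, the right polynomial piece of $\cM f$ minus the left one is
$$
\sum_{k=0}^n\frac{\kappa_k\,(t-\xi)^k}{(1-\xi^2)^{k+1/2}}\int_{-1}^1(\xi-u)^kf(u)du .
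$$
This is divisible by $(t-\xi)^j$ if and only if $f$ is orthogonal to all polynomials of degree less than $j$. Descending induction on $j$ now shows that (i)--(iii) and (v) hold precisely for the systems $\pm\cM\hat p_j$. Replacing $(t,u,\xi)$ by $(-t,-u,-\xi)$ in \eqref{Mint} shows that the functions $\cM\hat p_j$ satisfy (iv).

Next we compute them. For $f=\hat p_j$, formula \eqref{leg} and the beta integral give
\begin{equation}\label{fpm}
\tilde f_\pm(s)=(\pm1)^j\,\frac{\sqrt{(j+\frac12)(1\mp\xi)}}{s+1}\ \hypergeom21{-j,\ j+1}{s+2}{\frac{1\mp\xi}2}.
\end{equation}
For $t>\xi$, equations \eqref{T} and \eqref{Mpm} give
$$
\cM\hat p_j(t)=\frac1{\sqrt{1-\xi}}\sum_{k=0}^n\kappa_k\tilde f_-(k)\left(\frac{t-\xi}{1-\xi}\right)^k .
$$
Insert \eqref{fpm} and use
$$
\frac{\kappa_k}{k+1}=(-1)^n(n+1)\frac{(-n)_k(n+2)_k}{k!\,(2)_k},\qquad (2)_k(k+2)_m=(2)_{k+m}.
$$
The result is \eqref{F3}. This proves Theorem~\ref{main} and part (a).

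Finally let $\xi=0$. The functions $(-1)^j\sigma_j\cM q_j$ form an orthogonal basis of $W(0)$ with squared norms $2$, and on $(0,1)$ they equal $\sigma_jTq_j$. By \eqref{Tprop}, $\langle Tq_j,x^s\rangle$ is the coefficient of $x^s$ in $q_j$ divided by $\kappa_s$. It vanishes for $s<j$. For $s=j$ its sign is $(-1)^{\lfloor(n-j)/2\rfloor}(-1)^{n-j}=\sigma_j$. So \eqref{GI} holds, which proves (b).
\end{proof}

\begin{rem}
Part (b) contains the main theorem of \cite{gi}. It shows that the coefficient of $t^k$ in $h^n_j$ on $(0,1)$ is $\sigma_j\kappa_k\tilde q_j(k)$, which is a product by \eqref{muntz}. For every $\xi$, the functions $\cM q_j$ are an orthogonal basis of $W(\xi)$, so the basis of \cite{gi} itself extends to arbitrary knots.
\end{rem}

\section{Wavelet bases and their matrices}\label{se4}

Suppose that an interval $I=[a,c)$ is split at a point $b$. Put
$$
\psi_{I,j}(t)=\sqrt{\frac2{c-a}}\ \psi^n_j\left(\frac{2t-a-c}{c-a};\frac{2b-a-c}{c-a}\right)\chi_I(t).
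$$
Every refinement of a finite partition is a succession of such splittings.

\begin{theorem}\label{bases}
{\rm(a)} Starting from $[0,1)$, split intervals in two at arbitrary points, in such a way that the mesh tends to $0$. Then the $e_j$ and the $\psi_{I,j}$, where $0\le j\le n$ and $I$ runs over the intervals that are split, form an orthonormal basis of $L^2(0,1)$.

{\rm(b)} Let $M\ge2$ be an integer. For $1\le m\le M-1$ and $0\le j\le n$ put
$$
\psi_{m,j}(t)=\sqrt{\frac{2M}{m+1}}\ \psi^n_j\left(\frac{2Mt}{m+1}-1;\frac{m-1}{m+1}\right)\chi_{[0,\frac{m+1}M)}(t).
$$
Then the functions $M^{k/2}\psi_{m,j}(M^k\cdot-l)$, $k,l\in\Z$, form an orthonormal basis of $L^2(\R)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, splitting $I$ enlarges the space of piecewise polynomials by an orthogonal summand with orthonormal basis $\psi_{I,0},\dots,\psi_{I,n}$. These spaces have dense union, which gives (a).

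For (b), split $[0,\frac{m+1}M)$ at $\frac mM$ for $m=M-1,\dots,1$. Let $V_k\subset L^2(\R)$ be the space of piecewise polynomials of degree at most $n$ with knots in $M^{-k}\Z$. Then the functions in (b) with a fixed $k$ are an orthonormal basis of $V_{k+1}\ominus V_k$. The $V_k$ have dense union and trivial intersection.
\end{proof}

We turn to the matrices. Let $u^-_j$ and $u^+_j$ be the orthonormal Legendre polynomials of $[-1,\xi]$ and $[\xi,1]$, extended by zero. Define $(n+1)\times(n+1)$ matrices $A_\pm$ and $G_\pm$ by
$$
\hat p_i=\sum_{j=0}^n\bigl((A_-)_{i,j}u^-_j+(A_+)_{i,j}u^+_j\bigr),\qquad
\psi^n_i=\sum_{j=0}^n\bigl((G_-)_{i,j}u^-_j+(G_+)_{i,j}u^+_j\bigr).
$$
The refinement matrices $A_\pm$ are lower triangular. Expanding \eqref{leg} in powers of $1-t$ and using \eqref{muntz} gives, with $y=(1\mp\xi)/2$ and $j\le i$,
$$
(A_\pm)_{i,j}=(\pm1)^{i+j}\sqrt{(2i+1)(2j+1)}\,\frac{(i+j)!\,y^{j+1/2}}{(i-j)!\,(2j+1)!}\ \hypergeom21{j-i,\ i+j+1}{2j+2}{y}.
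$$
For $\xi=0$ this is a formula of \cite{gm}.

For $\nu>0$ and $0\le r,l\le m$, consider the normalized Racah polynomials \cite{wil}
\begin{equation}\label{racah}
\begin{split}
R^{m,\nu}_{r,l}=(-1)^{m+r+l}&\sqrt{(\nu+2r)(\nu+2l)}\ \frac{m!\,(\nu)_r(\nu)_l}{r!\,l!\,(\nu)_{m+1}}\\
&\times\hypergeom43{-r,\ r+\nu,\ -l,\ l+\nu}{\nu,\ -m,\ m+\nu+1}{1},
\end{split}
\end{equation}
where the series stops at $\min(r,l)$. We write $R=R^{n,1}$. By the classical ${}_4F_3$ expression for the $6j$-symbols \cite{wil},
$$
R_{r,l}=\sqrt{(2r+1)(2l+1)}\begin{Bmatrix}n/2&n/2&r\\ n/2&n/2&l\end{Bmatrix}.
$$
The next lemma is an instance of the known fact that Racah polynomials connect two families of Jacobi polynomials \cite{du,givz}. We prove it in order to fix the normalization.

\begin{lemma}\label{lemR}
Let $\lambda_r=\lambda_0+hr$ for $0\le r\le m$, where $h>0$, and put $\nu=(2\lambda_0+1)/h$. Let $L_r$ and $L^*_r$ be the M\"untz--Legendre polynomials with label $\lambda_r$ for the increasing and the decreasing order of this list. Then $\langle L_r,L^*_l\rangle=R^{m,\nu}_{r,l}$.
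\end{lemma}

\begin{proof}
By \eqref{muntz}, the coefficient of $x^{\lambda_k}$ in $L_r$ and the moment $\widetilde{L^*_l}(\lambda_k)$ are, respectively,
$$
\sqrt{h(\nu+2r)}\,\frac{(-1)^{r-k}(\nu+k)_r}{k!\,(r-k)!}\qquad\text{and}\qquad
\sqrt{\frac{\nu+2l}h}\,\frac{(-1)^{m-l}(m-k)!}{(l-k)!\,(\nu+k+l)_{m-l+1}} .
$$
The first vanishes for $k>r$ and the second for $k>l$. Multiply them and sum over $k$. The identities
$$
(\nu+k)_r=\frac{(\nu)_r(\nu+r)_k}{(\nu)_k},\qquad
\frac1{(\nu+k+l)_{m-l+1}}=\frac{(\nu)_l(\nu+l)_k}{(\nu)_{m+1}(\nu+m+1)_k}
$$
and $(a-k)!=(-1)^ka!/(-a)_k$ turn the sum into \eqref{racah}.
\end{proof}

Let $S={\rm diag}(1,-1,\dots,(-1)^n)$. In the notation of \cite{gi},
$$
(C^n_1)_{i,j}=\langle\sqrt2\,\hat p_i,e_j\rangle,\qquad (D^n_1)_{i,j}=\sqrt2\,\langle h^n_i,e_j\rangle .
$$
Let $Q$ be the matrix with $Q_{i,j}=0$ for $i+j$ odd and
$$
Q_{\epsilon+2r,\epsilon+2l}=\sigma_{\epsilon+2r}\,R^{\lfloor(n-\epsilon)/2\rfloor,\,\epsilon+1/2}_{r,l},\qquad\epsilon\in\{0,1\}.
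$$
Both $R$ and $Q$ are orthogonal, by Lemma~\ref{lemR}.

\begin{theorem}\label{matrices}
For every $\xi$ we have
\begin{equation}\label{flip}
G_+=A_-SR,\qquad G_-=-A_+RS .
\end{equation}
The wavelet matrix of \cite{gi} factors as
\begin{equation}\label{Dfac}
D^n_1=\sqrt2\,Q\,C^n_1R .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemT} and~\ref{lemR}, $Te_i=\sum_jR_{i,j}e_j$. Since $(u^+_j)_+=e_j$ and $(u^-_j)_-=(-1)^je_j$, equation \eqref{Mpm} gives $G_+=A_-SR$ and $G_-S=-A_+R$.

On $(0,1)$ we have $h^n_i=T(\sigma_iq_i)$. Lemma~\ref{lemR} with $h=2$ gives $\sigma_iq_i=\sum_lQ_{i,l}\sqrt2\,\hat p_l$. Expanding $\sqrt2\,\hat p_l$ in the $e_j$ and applying $T$ yields \eqref{Dfac}.
\end{proof}

\begin{rem}
Equation \eqref{flip} plays the role of the alternating flip that turns a scalar low-pass filter into a high-pass filter. The matrix $R$ does not depend on the knot.

Equation \eqref{Dfac} links the ${}_4F_3$ orthogonality relations of \cite{gi} to Racah polynomials. Those relations say that rows of $D^n_1/\sqrt2$ of equal parity are orthonormal, and that they are orthogonal to the rows of $C^n_1$ of the opposite parity. By the orthogonality of $Q$ and $R$, the first statement reduces to the orthonormality of the Legendre polynomials. The second reduces to $\langle T\hat p_i,\hat p_j\rangle=0$ for $i+j$ odd, which is clear from \eqref{Tprop}.
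\end{rem}

\section{Wavelets on simplices}\label{se5}

Let $\Delta\subset\R^d$, $d\ge2$, be a simplex with barycentric coordinates $x_0,\dots,x_d$, and put
$$
\rho=x_0+x_1,\qquad t=\frac{x_1-x_0}{\rho},\qquad z=\frac{(x_2,\dots,x_d)}{1-\rho}.
$$
The point $z$ ranges over a simplex $\Sigma$ of dimension $d-2$. The hyperplane $t=\xi$ cuts $\Delta$ into two simplices. Up to the numbering of the vertices, every division of $\Delta$ into two simplices has this form. The wavelet space $W(\Delta)$ consists of the functions that are polynomials of total degree at most $n$ on each part and are orthogonal to all such polynomials on $\Delta$.

Normalize the uniform measure $dz$ on $\Sigma$ so that Lebesgue measure on $\Delta$ is $\rho(1-\rho)^{d-2}d\rho\,dt\,dz$. Let $Y_{m,\mu}(z)$ be an orthonormal polynomial basis on $\Sigma$ with $\deg Y_{m,\mu}=m$, for example the usual products of Jacobi polynomials \cite{dx}. For $d=2$ this basis is a single constant. For $k+m\le n$, put $r=n-k-m$, $a=2m+d-2$, $b=2k+2$ and
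$$
Z_{k,m}(\rho)=\sqrt{\frac{b\,r!\,(r+a+b)!}{(r+a)!\,(r+b)!}}\ \rho^k(1-\rho)^mP^{(a,b)}_r(2\rho-1).
$$

\begin{theorem}\label{simplex}
The functions
$$
\psi^k_j(t;\xi)\,Z_{k,m}(\rho)\,Y_{m,\mu}(z),\qquad 0\le j\le k,\quad k+m\le n,
$$
form an orthonormal basis of $W(\Delta)$.
\end{theorem}

\begin{proof}
We first check that the products $Z_{k,m}Y_{m,\mu}$ are orthonormal with respect to $\rho(1-\rho)^{d-2}d\rho\,dz$. Only products with the same $(m,\mu)$ need attention. Write $P(\rho)=P^{(a,b)}_r(2\rho-1)$. If $k'>k$, then $Z_{k',m}\in\rho^{k+1}(1-\rho)^m\cP_{r-1}$. So $Z_{k',m}$ is orthogonal to $Z_{k,m}$, because $P$ is orthogonal to $\cP_{r-1}$ for the weight $\rho^b(1-\rho)^a$. The same orthogonality and the Rodrigues formula give
$$
\int_0^1\rho^{b-1}(1-\rho)^aP^2d\rho=P(0)\int_0^1\rho^{b-1}(1-\rho)^aP\,d\rho
=\binom{r+b}{r}\frac{(b-1)!\,(r+a)!}{(r+a+b)!},
$$
so the norms are $1$.

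For $f\in\cP_k$, the functions $\rho^kf(t)$ and $(1-\rho)^mY_{m,\mu}(z)$ are homogeneous polynomials in $x$ of degrees $k$ and $m$. Hence $f(t)Z_{k,m}Y_{m,\mu}$ is a polynomial of degree at most $n$ on $\Delta$. The number of indices $(j,k,m,\mu)$ is $\binom{n+d}d$. Therefore the functions $\hat p_j(t)Z_{k,m}Y_{m,\mu}$, $j\le k$, are an orthonormal basis of these polynomials.

The functions in the theorem are polynomials of degree at most $n$ on each part. By Theorem~\ref{main} in degree $k$, they are orthonormal and orthogonal to the basis just found. Their number is $\dim W(\Delta)$.
\end{proof}

As in Theorem~\ref{bases}(a), any sequence of bisections with mesh tending to $0$ now gives an explicit orthonormal basis of $L^2(\Delta)$.

\begin{rem}
The regular refinement of $\Delta$ into $2^d$ simplices is not a sequence of bisections, but it can be reduced to one. Take $\Delta=\{-1\le y_1\le\dots\le y_d\le1\}$. For $0\le k\le d$, let $\Delta_k$ be the part on which the first $k$ coordinates are negative and the others are positive. It is a product of two simplices. The regular refinement cuts $\Delta_k$ along the hyperplanes $y_j-y_i=1$, $i\le k<j$.

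Now bisect $\Delta$ according to which of $y_1$ and $y_d$ is larger in modulus, set that coordinate aside, and continue with the others. At the last step, use the sign of the remaining coordinate. After $d$ rounds of bisection (compare \cite{mau}), each $\Delta_k$ is cut along the hyperplanes $y_j+y_i=0$, $i\le k<j$.

The involution $\iota_k$ of $\Delta_k$ that replaces $y_i$ by $-1-y_{k+1-i}$ for $i\le k$ exchanges the two partitions. Let $\Pi_k$ be the orthogonal projection onto the polynomials of degree at most $n$ on $\Delta_k$. It is explicit in terms of products of Jacobi polynomials. The operator given on each $\Delta_k$ by
$$
f\mapsto\Pi_kf+(f-\Pi_kf)\circ\iota_k
$$
is orthogonal, fixes the polynomials, and exchanges the two spaces of piecewise polynomials. It therefore carries the bisection wavelets to an orthonormal wavelet basis for the regular refinement. We do not treat more general refinements.
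\end{rem}

\section{A Lie-theoretic interpretation}\label{se6}

Let $SL^\pm_2(\R)$ be the group of real $2\times2$ matrices of determinant $\pm1$, acting on $\overline\R=\R\cup\{\infty\}$ by M\"obius transformations. To each three-point subset of $\overline\R$ we attach a subspace of $L^2(\R)$ of dimension $n+1$. For finite $a<b<c$, let $W(a,b,c)$ be the wavelet space of $[a,c)$ split at $b$. Let $W(a,b,\infty)=\cP_n\chi_{[a,b)}$. Put
$$
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g_\xi=\frac1{\sqrt{1-\xi^2}}\begin{pmatrix}\xi&-1\\1&-\xi\end{pmatrix}.
$$

\begin{theorem}\label{rep}
There is a unitary representation $\tau$ of $SL^\pm_2(\R)$ on $L^2(\R)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $g$ is upper triangular and $g_{22}>0$, then $\tau(g)f=({\rm sgn}\,g_{11})^n\,g_{22}\,f\circ g^{-1}$.
\item $\tau(g)W(X)=W(gX)$ for every three-point set $X\subset\overline\R$.
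\item $\tau(w)=(-1)^{n+1}T$ on $W(0,1,\infty)$, and $\tau(g_\xi)=\cM$ on $V(\xi)$.
\item The restriction of $\tau$ to $SL_2(\R)$ is the sum of the holomorphic and antiholomorphic discrete series representations of weight $2n+3$.
\end{enumerate}
\end{theorem}

The proof identifies the $L^2$ inner product of piecewise polynomials with the quadratic form by which Thomas \cite{th} realizes the Maslov index. The dihedral symmetry argument used below appears there.

\begin{proof}
Let $E=\cP_{2n+1}$. If $g^{-1}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put $(gU)(t)=(ct+d)^{2n+1}U(g^{-1}t)$. This is an action on $E$. The form
$$
\omega(U,V)=\sum_{k=0}^{2n+1}(-1)^kU^{(k)}(t)V^{(2n+1-k)}(t)
$$
does not depend on $t$. On the spanning set of powers of linear polynomials it is given by
$$
\omega\bigl((\alpha t+\beta)^{2n+1},(\gamma t+\delta)^{2n+1}\bigr)=(2n+1)!\,(\beta\gamma-\alpha\delta)^{2n+1}.
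$$
Hence $\omega(gU,gV)=\det g\cdot\omega(U,V)$. Put $\Lambda_x=(t-x)^{n+1}\cP_n$ for $x\in\R$, and $\Lambda_\infty=\cP_n$. Then $g\Lambda_x=\Lambda_{gx}$, and $\omega$ vanishes on $\Lambda_x\times\Lambda_x$.

Let $\mathcal S$ be the dense subspace of $L^2(\R)$ formed by the compactly supported piecewise polynomials of degree at most $n$. Each $f\in\mathcal S$ is uniquely a finite sum $f=\sum_{x\in\R}U_x^{(n+1)}\chi_{[x,\infty)}$ with $U_x\in\Lambda_x$. The function $U=\sum_{x\in\R}U_x\chi_{[x,\infty)}$ is the $(n+1)$-fold primitive of $f$. Therefore
\begin{equation}\label{Uinf}
U_\infty:=-\sum_{x\in\R}U_x=-\frac1{n!}\int_\R(t-u)^nf(u)du\ \in\Lambda_\infty .
\end{equation}
This identifies $\mathcal S$ with the set of finitely supported families $(U_x)_{x\in\overline\R}$ with $U_x\in\Lambda_x$ and sum zero. By \eqref{Uinf}, $W(X)$ corresponds to the families supported in $X$. Define $\tau(g)f$ to be the function whose family has the entry $gU_x$ at the point $gx$. This is an action on $\mathcal S$, and it satisfies (b).

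To prove that it is unitary, let $f,f_1\in\mathcal S$ be real, with families $(U_x)$ and $(V_y)$. We may write $f_1=-\sum_{y\in\R}V_y^{(n+1)}\chi_{(-\infty,y)}$. For finite $x<y$, repeated integration by parts gives $\int_x^yU_x^{(n+1)}V_y^{(n+1)}dt=(-1)^n\omega(U_x,V_y)$. Hence
\begin{equation}\label{maslov}
\int_\R ff_1\,dt=(-1)^{n+1}\sum_{x<y}\omega(U_x,V_y).
\end{equation}
We may include $\infty$ as the last point, since the new terms add up to $-\omega(U_\infty,V_\infty)=0$. For the same reason, the sum does not change when the first point is moved to the end. So it depends only on the cyclic order of the points. Reversing the order changes its sign, because the sum over all pairs $(x,y)$ and the terms with $x=y$ both vanish. An element $g$ preserves or reverses the cyclic order according to the sign of $\det g$, and it multiplies $\omega$ by the same sign. Thus $\tau(g)$ preserves \eqref{maslov} and extends to a unitary operator.

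For $g$ as in (a), we have $(gU_x)^{(n+1)}=({\rm sgn}\,g_{11})^{n+1}g_{22}\,U_x^{(n+1)}\circ g^{-1}$. If $g_{11}<0$, the reversal of the half-lines contributes one more sign. This proves (a).

Let $f\in W(0,1,\infty)$. By (b), $\tau(w)f$ lies in the same space, and on $(0,1)$ it equals
$$
(wU_\infty)^{(n+1)}=-\frac{d^{n+1}}{dt^{n+1}}\,\frac{t^{n+1}}{n!}\int_0^1(1-ut)^nf(u)du=(-1)^{n+1}Tf(t).
$$
Next put $a_\pm=(1\mp\xi)^{-1/2}\left(\begin{smallmatrix}\pm(1\mp\xi)&\xi\\0&1\end{smallmatrix}\right)$. By (a), every $f\in V(\xi)$ satisfies $f=\tau(a_+)f_++(-1)^n\tau(a_-)f_-$. Since $g_\xi a_+=a_-w$, $g_\xi a_-=-a_+w$ and $\tau(-I)=-I$, we obtain
$$
\tau(g_\xi)f=\tau(a_+)Tf_--(-1)^n\tau(a_-)Tf_+=\cM f .
$$
This proves (c).

For $f\in\mathcal S$ and $z\notin\R$, put
$$
\Phi_f(z)=\int_\R\frac{f(t)\,dt}{(t-z)^{n+2}}=(n+2)_{n+1}\int_\R\frac{U(t)\,dt}{(t-z)^{2n+3}} .
$$
By Cauchy's theorem, adding an element of $E$ to $U$ does not change the last integral. Let $\det g=1$. The piecewise polynomial $(ct+d)^{2n+1}U(g^{-1}t)$ has the jump $gU_x$ at each finite point $gx$, so it differs from the primitive of $\tau(g)f$ by an element of $E$. A change of variable now gives
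$$
\Phi_{\tau(g)f}(z)=(cz+d)^{-2n-3}\Phi_f(g^{-1}z).
$$
For $\pm{\rm Im}\,z>0$, the function $\Phi_f(z)$ is a constant multiple of $\int_0^\infty\theta^{n+1}\hat f(\pm\theta)e^{\pm i\theta z}d\theta$. By the Plancherel and Paley--Wiener theorems, $f\mapsto\Phi_f$ extends to a multiple of a unitary map from $L^2(\R)$ onto the holomorphic functions on $\mathbb C\setminus\R$ that are square integrable for the weight $|{\rm Im}\,z|^{2n+1}$. The two half-planes carry the standard models of the two discrete series \cite[\S II.5]{kn}. This proves (d) and shows that $\tau$ is continuous.
\end{proof}

\begin{rem}
Regard three-point sets as ideal triangles in the hyperbolic plane. The identity
$$
W(-1,\xi,\infty)\oplus W(\xi,1,\infty)=V(\xi)=W(-1,1,\infty)\oplus W(-1,\xi,1)
$$
corresponds to the two triangulations of the ideal quadrilateral with vertices $-1,\xi,1,\infty$. The half-turn $g_\xi$ exchanges the two triangles on each side. All four spaces are images of $W(0,1,\infty)$ under $\tau$, so scaling functions and wavelets lie in the same $n+1$ orbits.

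The entries of $A_\pm$, $G_\pm$ and $R$ are, up to sign, matrix coefficients $(\tau(g)e_i,e_j)$. Likewise,
$$
(D^n_1)_{i,j}=\pm\sqrt2\,\bigl(\tau(g_0)(q_i\chi_{[-1,1)}),e_j\bigr).
$$
The orthogonality relations of \cite{gi} state that the change of triangulation is unitary. The $6j$-symbols appear because they give the action of the symmetry $w$ of the triangle $\{0,1,\infty\}$.
\end{rem}

\section{The Fourier transform}\label{se7}

Write $\hat\psi^n_j(\theta;\xi)=\int_{-1}^1\psi^n_j(t;\xi)e^{-i\theta t}dt$, and let $J_\nu$ be the Bessel function.

\begin{theorem}\label{fourier}
For every integer $s\ge1$,
\begin{equation}\label{moments}
\int_{-1}^1\psi^n_j(t;\xi)(t-\xi)^sdt=(-1)^j\sqrt{\frac{1-\xi^2}{2j+1}}\ s\,\widetilde{e^*_j}(s)\int_{-1}^1\hat p_j(u)(u-\xi)^{s-1}du,
\end{equation}
where $\widetilde{e^*_j}(s)$ is the product \eqref{estar}. For $\theta>0$,
\begin{equation}\label{ft}
\hat\psi^n_j(\theta;\xi)=i^{j-1}\sqrt{\pi(1-\xi^2)\theta}\int_0^1\sqrt\rho\ e^*_j(\rho)\,e^{-i\theta\xi(1-\rho)}J_{j+1/2}(\theta\rho)\,d\rho .
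\end{equation}
\end{theorem}

\begin{proof}
For $s\le n$ both sides of \eqref{moments} vanish, so let $s>n$ and $f=\hat p_j$. The transformation of a terminating ${}_2F_1$ from $y$ to $1-y$ \cite[\S15.8(ii)]{nist} gives
$$
\hypergeom21{-j,\ j+1}{1-s}{y}=\frac{(s+1)_j}{(s-j)_j}\ \hypergeom21{-j,\ j+1}{s+1}{1-y}.
$$
Combining this with \eqref{Tprop}, \eqref{estar} and \eqref{fpm}, we find
$$
\widetilde{Tf_-}(s)=(-1)^j\sqrt{\frac{1+\xi}{(1-\xi)(2j+1)}}\ s\,\widetilde{e^*_j}(s)\,\tilde f_+(s-1).
$$
After multiplication by $(1-\xi)^{s+1/2}$, this is \eqref{moments} with both integrals taken over $(\xi,1)$. The same identity over $(-1,\xi)$ follows from (iv).

Multiply \eqref{moments} by $(-i\theta)^se^{-i\theta\xi}/s!$ and sum over $s\ge1$. Since $\psi^n_j$ has mean zero,
\begin{equation}\label{radon}
\hat\psi^n_j(\theta;\xi)=(-1)^{j+1}i\theta\sqrt{\frac{1-\xi^2}{2j+1}}\int_0^1\!\!\int_{-1}^1e^*_j(\rho)\hat p_j(u)\,e^{-i\theta(\xi+\rho(u-\xi))}\rho\,du\,d\rho .
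\end{equation}
Now use $\int_{-1}^1\hat p_j(u)e^{-izu}du=(-i)^j\sqrt{(2j+1)\pi/z}\,J_{j+1/2}(z)$.
\end{proof}

\begin{rem}
The products $e^*_j(\rho)\hat p_j(u)$, $0\le j\le n$, are the classical orthogonal polynomials of degree $n$ on a triangle \cite{dx}. The expression $\xi+\rho(u-\xi)$ is the affine function that takes the values $-1,\xi,1$ at the vertices. So \eqref{radon} says that the wavelets are, up to constant factors, the derivatives of the Radon projections of these polynomials. Moving the knot amounts to changing the direction of projection.
\end{rem}

\section{Recurrence relations}\label{se8}

Consider the operator
$$
H=\frac d{dt}(t^2-1)(t-\xi)\frac d{dt}-n(n+2)(t-\xi),
$$
applied separately on each side of $\xi$. Operators of this Heun type are familiar from time and band limiting \cite{gr}. The leading coefficient vanishes at $-1$, $\xi$ and $1$, so $H$ is symmetric on piecewise polynomials of any degree. Moreover,
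\begin{equation}\label{Hdeg}
Ht^s=(s-n)(s+n+2)\,t^{s+1}+\text{lower powers}.
\end{equation}
Hence $H$ preserves $\cP_n$, $V(\xi)$ and $W(\xi)$.

\begin{theorem}\label{rec}
The operator $H$ commutes with $\cM$, and
\begin{equation}\label{three}
H\psi^n_j=a_{j+1}\psi^n_{j+1}+\xi\bigl(n(n+2)-j(j+1)\bigr)\psi^n_j+a_j\psi^n_{j-1},
\end{equation}
where $a_0=0$ and $a_j=j\bigl(j^2-(n+1)^2\bigr)/\sqrt{4j^2-1}$ for $j\ge1$.
\end{theorem}

\begin{proof}
Put $\cL_1=\frac d{dx}x(x-1)\frac d{dx}$ and $\cL_2=\frac d{dx}x^2(x-1)\frac d{dx}-n(n+2)x$. Then $(Hf)_\pm=H_\pm f_\pm$, where
$$
H_+=(1+\xi)\cL_1+(1-\xi)\cL_2,\qquad H_-=-(1-\xi)\cL_1-(1+\xi)\cL_2 .
$$
Legendre's equation gives $\cL_1e_j=j(j+1)e_j$. The operator $\cL_2$ is symmetric, and
$$
\cL_2x^k=(k-n)(k+n+2)x^{k+1}-k(k+1)x^k .
$$
It therefore preserves the span of $x^j,\dots,x^n$ for each $j$, and $\cL_2e^*_j=-j(j+1)e^*_j$. By Lemma~\ref{lemT}, $T\cL_1T=-\cL_2$. Thus $TH_-T=H_+$, and $H\cM=\cM H$ by \eqref{Mpm}.

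It remains to verify \eqref{three} with $\hat p_j$ in place of $\psi^n_j$. Since $H$ is symmetric and raises the degree by at most one, it is tridiagonal in this basis. The off-diagonal entries follow from \eqref{Hdeg} and the leading coefficients of the $\hat p_j$. The part of $H$ that does not involve $\xi$ reverses parity, so the diagonal entries come from Legendre's equation.
\end{proof}

Alpert \cite{alb} singled out a basis of $W(0)$ by imposing as many vanishing moments as possible. His condition makes sense for every knot, and the same operator generates his basis.

\begin{theorem}\label{alpert}
Up to signs, there is a unique orthonormal basis $f_0,\dots,f_n$ of $W(\xi)$ such that $f_k$ is orthogonal to $\cP_{n+k}$. The coordinates of $f_0$ in the basis $\psi^n_j$ are proportional to the numbers \eqref{moments} with $s=n+1$, and
$$
Hf_k=b_{k+1}f_{k+1}+c_kf_k+b_kf_{k-1},
$$
where $b_0=b_{n+1}=0$ and $b_1,\dots,b_n$ are nonzero.
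\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(-1,1)$ onto $W(\xi)$. A nonzero element of $V(\xi)$ changes sign at most $2n+1$ times, so it is not orthogonal to $\cP_{2n+1}$. Since $\Pi\cP_n=0$, it follows that $\Pi t^{n+1},\dots,\Pi t^{2n+1}$ is a basis of $W(\xi)$. The conditions on the $f_k$ say exactly that they are, up to signs, its Gram--Schmidt orthonormalization. In particular, $f_0$ is a multiple of $\Pi(t-\xi)^{n+1}$.

As $H$ is symmetric and preserves $W(\xi)$, we have $H\Pi t^s=\Pi Ht^s$. By \eqref{Hdeg}, for $k<n$ the function $Hf_k$ is a combination of $f_0,\dots,f_{k+1}$ in which $f_{k+1}$ occurs. The symmetry of $H$ removes $f_0,\dots,f_{k-2}$.
\end{proof}

Here $c_k=\int_{-1}^1f_kHf_k\,dt$, and $|b_{k+1}|$ is the norm of $Hf_k-c_kf_k-b_kf_{k-1}$. So Alpert's wavelets are the Lanczos vectors of the explicit tridiagonal matrix \eqref{three}, started from an explicit vector. For any knot, all of them are obtained in $O(n^2)$ arithmetic operations, without the determinants or the Cholesky factorization used in \cite{giv}. We have not found a closed formula for the $b_k$.

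\end{document}
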